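# A SHORT PROOF OF FILTER STABILITY IN THE NONMIXING CASE

Claude

*Autonomous unpublished manuscript*

Chigansky and Liptser proved that the nonlinear filter is exponentially stable, whatever the observations, if the transition density of the signal is bounded and the infima of its rows have a positive stationary mean. We derive this theorem from two elementary inequalities, one for the signal and one for the linear filtering recursion. The proof needs neither an ergodic theorem for the signal nor a construction of backward conditional distributions. It gives a slightly better rate and requires no lower bound on the wrong initial density.

**1. Introduction and the main result.** Let $(X_n)_{n\ge0}$ be a Markov chain on $\mathbb S\subseteq\mathbb R^d$ with transition density $\lambda(x,y)$ and invariant probability density $m(x)$, both with respect to a $\sigma$-finite measure $\psi$. Given the chain, the observations $(Y_n)_{n\ge1}$ are independent, and $Y_n$ has density $\gamma(X_n,\cdot)$ with respect to a $\sigma$-finite measure $\theta$ on $\mathbb R^p$. We write $P^\mu$ for the law of $(X,Y)$ when $X_0$ has density $\mu$, and $Y_{[1,n]}$ for the $\sigma$-algebra generated by $Y_1,\dots,Y_n$. For functions $r,f$ on $\mathbb S$, put

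$$r\langle f\rangle=\int rf\,d\psi,\qquad \|r\|=\int|r|\,d\psi,$$

$$rK(y)=\int r(x)\lambda(x,y)\psi(dx),\qquad Kf(x)=\int\lambda(x,y)f(y)\psi(dy).$$

Under $P^\mu$, the conditional density $\pi_n^\mu$ of $X_n$ given $Y_{[1,n]}$ is computed by the filter

$$\pi_n^\mu=\frac{\gamma(\cdot,Y_n)\,\pi_{n-1}^\mu K}{\|\gamma(\cdot,Y_n)\,\pi_{n-1}^\mu K\|},\qquad \pi_0^\mu=\mu. \tag{1.1}$$

Suppose that the true density of $X_0$ is $\nu$, while (1.1) is started from another density $\beta$. We assume throughout that $\nu\,d\psi\ll\beta\,d\psi$. Then

$$P^\nu\ll P^\beta,\qquad \frac{dP^\nu}{dP^\beta}=Z:=\frac{\nu}{\beta}(X_0), \tag{1.2}$$

so the wrong filter $\pi^\beta_n$ is well defined $P^\nu$-a.s. (In [3] it is denoted by $\pi_n^{\beta\nu}$.) The stability problem asks whether $\pi_n^\beta$ approaches $\pi_n^\nu$.

Ergodicity of the signal is not enough for this, as an example of Kaijser [8] shows. Atar and Zeitouni [1] and Del Moral and Guionnet [6] obtained exponential stability for arbitrary $\gamma$ under the mixing condition $0<\lambda_*\le\lambda(x,y)\le\lambda^*$. Chigansky and Liptser [3] showed that $\lambda_*$ may be replaced by

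$$\lambda_\diamond=m\langle a\rangle,\qquad\text{where } a(x)=\operatorname*{ess\,inf}_{y\in\mathbb S}\lambda(x,y).$$

For an irreducible finite chain, $\lambda_\diamond>0$ means that some row of the transition matrix is positive.

The method of [3] originates in the work of Baxendale, Chigansky and Liptser [2] on continuous time chains; see [4] for a survey. Kim, Mehta and Meyn [9] gave a variance approach to the continuous time rate, but they still take the required law of large numbers from [2]. Stability under other conditions is studied in [10, 11].

We prove the theorem of [3] in the following form.

THEOREM 1.1. *Assume $\lambda_\diamond>0$ and $\lambda(x,y)\le\lambda^*<\infty$. Then*

$$\lim_{n\to\infty}E^\beta\big(Z\,|\,X_n,Y_{[1,n]}\big)=E^\beta\big(Z\,|\,Y_{[1,\infty)}\big)\qquad P^\beta\text{-a.s.} \tag{1.3}$$

*and*

$$\limsup_{n\to\infty}\frac1n\log\|\pi_n^\beta-\pi_n^\nu\|\le\log\Big(1-\frac{\lambda_\diamond}{\lambda^*}\Big)\le-\frac{\lambda_\diamond}{\lambda^*}\qquad P^\nu\text{-a.s.} \tag{1.4}$$

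REMARK 1.1. Theorem 1.1 of [3] asserts (1.3), and (1.4) with the bound $-\lambda_\diamond/\lambda^*$, for any $\nu$ and any $\beta\ge\beta_*>0$. Every such pair satisfies $\nu\,d\psi\ll\beta\,d\psi$, so that theorem is contained in the one above.

REMARK 1.2. Replacing $\lambda(x,y)$ by $\max\{\lambda(x,y),a(x)\}$ changes each row only on a $\psi$-null set, and affects neither the model nor the filters. We may therefore assume that

$$a(x)\le\lambda(x,y)\le\lambda^*\qquad\text{for all }x,y\in\mathbb S. \tag{1.5}$$

The idea of the proof is to trap one unnormalized filter between two constant multiples of the other. At step $k$ the gap between the constants is multiplied by $1-\pi_k^\beta\langle a\rangle/\lambda^*$ (Section 3). It then suffices to bound the time averages of $\pi_k^\beta\langle a\rangle$ from below. We do this with an explicit drift function, whose boundedness follows from the invariance of $m$ by a telescoping sum (Section 2). Both assertions of the theorem are read off from one pointwise inequality (Section 4).

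The assumptions of Theorem 1.1 are in force from now on.

**2. A drift inequality and time averages of the filter.**

2.1. *The drift inequality.*

LEMMA 2.1. *There is a measurable function $g$ with $1\le g\le1+\lambda^*/\lambda_\diamond$ such that*

$$Kg\le g-1+a/\lambda_\diamond. \tag{2.1}$$

PROOF. Let $R$ be the operator with the nonnegative kernel $\lambda(x,y)-a(x)$, so that $Kf=Rf+a\int f\,d\psi$ for $f\ge0$. Set

$$f_j=R^j1\in[0,1],\qquad g=\sum_{j\ge0}f_j.$$

Since $m$ is invariant,

$$m\langle f_j\rangle=m\langle Kf_j\rangle=m\langle f_{j+1}\rangle+\lambda_\diamond\int f_j\,d\psi .$$

Summing over $j$ and using $m\langle f_0\rangle=1$, we obtain $\int g\,d\psi\le1/\lambda_\diamond$. Hence

$$g=1+Rg\le1+\frac{\lambda^*}{\lambda_\diamond}\qquad\text{and}\qquad Kg=g-1+a\int g\,d\psi\le g-1+\frac{a}{\lambda_\diamond}.\qquad\square$$

2.2. *Time averages.* From now on we abbreviate $\pi_k^\beta$ to $\pi_k$.

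LEMMA 2.2. *$P^\beta$-almost surely,*

$$\liminf_{n\to\infty}\frac1n\sum_{k=1}^{n}\pi_k\langle a\rangle\ge\lambda_\diamond. \tag{2.2}$$

PROOF. We have

$$E^\beta\big(\pi_{k+1}\langle g\rangle\,|\,Y_{[1,k]}\big)=E^\beta\big(g(X_{k+1})\,|\,Y_{[1,k]}\big)=\pi_k\langle Kg\rangle .$$

Thus $\xi_k=\pi_{k+1}\langle g\rangle-\pi_k\langle Kg\rangle$ are uniformly bounded martingale differences. The martingale $\sum_k\xi_k/k$ is bounded in $L^2$ and so converges a.s. By Kronecker's lemma, $n^{-1}\sum_{k=1}^n\xi_k\to0$ a.s. Now (2.1) gives

$$\frac{\pi_k\langle a\rangle}{\lambda_\diamond}\ge1+\pi_{k+1}\langle g\rangle-\pi_k\langle g\rangle-\xi_k .$$

Average over $k=1,\dots,n$. The terms with $g$ telescope and $g$ is bounded, so (2.2) follows. $\square$

**3. Propagation of two-sided bounds.** By (1.5), every integrable $r\ge0$ satisfies

$$r\langle a\rangle\le rK(y)\le\lambda^*\|r\|\qquad\text{for all }y\in\mathbb S. \tag{3.1}$$

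LEMMA 3.1. *Let $p,q\ge0$ be integrable, with $\|p\|>0$ and $\ell p\le q\le up$ for some constants $\ell\le u$. Then $\ell'\,pK\le qK\le u'\,pK$ for constants $\ell'\le u'$ such that*

$$u'-\ell'=(u-\ell)\Big(1-\frac{p\langle a\rangle}{\lambda^*\|p\|}\Big).$$

PROOF. Define the linear functional $c(r)=r\langle a\rangle/(\lambda^*\|p\|)$. By (3.1), $rK\ge c(r)\,pK$ for every integrable $r\ge0$. Taking $r=q-\ell p$ and $r=up-q$ gives the two bounds, with

$$\ell'=\ell+c(q-\ell p),\qquad u'=u-c(up-q).$$

By linearity, $u'-\ell'=(u-\ell)(1-c(p))$. This is nonnegative because $a\le\lambda^*$. $\square$

**4. Proof of Theorem 1.1.**

4.1. *Unnormalized filters.* Set $p_0=\beta$, $q_0=\nu$ and

$$p_n=\gamma(\cdot,Y_n)\,p_{n-1}K,\qquad q_n=\gamma(\cdot,Y_n)\,q_{n-1}K. \tag{4.1}$$

As functions of $(x,Y_1,\dots,Y_n)$, these are the joint densities of $(X_n,Y_1,\dots,Y_n)$ under $P^\beta$ and $P^\nu$. Their integrals $\|p_n\|$ and $\|q_n\|$ are the corresponding densities of $(Y_1,\dots,Y_n)$. In particular, $P^\beta$-a.s. both integrals are finite, $\|p_n\|>0$ and $p_n(X_n)>0$. Moreover, $\pi_n=p_n/\|p_n\|$, and $\pi_n^\nu=q_n/\|q_n\|$ whenever $\|q_n\|>0$.

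The conditional expectation of a likelihood ratio, given a statistic, is the ratio of the densities of that statistic. Hence (1.2) yields, $P^\beta$-a.s.,

$$E^\beta\big(Z\,|\,X_n,Y_{[1,n]}\big)=\frac{q_n(X_n)}{p_n(X_n)},\qquad Z_n:=E^\beta\big(Z\,|\,Y_{[1,n]}\big)=\frac{\|q_n\|}{\|p_n\|}. \tag{4.2}$$

By martingale convergence, $Z_n\to Z_\infty:=E^\beta(Z\,|\,Y_{[1,\infty)})<\infty$, $P^\beta$-a.s.

4.2. *The pointwise estimate.* Fix a path on which (2.2) and the almost sure statements of Section 4.1 hold. By (2.2), $p_j\langle a\rangle>0$ for some $j\ge0$. Then (3.1) gives

$$0\le q_jK\le C\,p_jK,\qquad C=\frac{\lambda^*\|q_j\|}{p_j\langle a\rangle}.$$

Multiplication by $\gamma(\cdot,Y_n)$ preserves inequalities, so $0\le q_{j+1}\le Cp_{j+1}$. By Lemma 3.1 and induction, for each $n>j$ there are numbers $\ell_n\le u_n$ with

$$\ell_np_n\le q_n\le u_np_n,\qquad u_n-\ell_n=w_n:=C\prod_{k=j+1}^{n-1}\Big(1-\frac{\pi_k\langle a\rangle}{\lambda^*}\Big). \tag{4.3}$$

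Integrating these bounds shows that $\ell_n\le Z_n\le u_n$. Therefore

$$|q_n(x)-Z_np_n(x)|\le w_n\,p_n(x)\qquad\text{for all }x\in\mathbb S,\ n>j. \tag{4.4}$$

The factors of the product in (4.3) lie in $[0,1]$, and their geometric mean is at most their arithmetic mean. So (2.2) implies

$$\limsup_{n\to\infty}w_n^{1/n}\le1-\frac{\lambda_\diamond}{\lambda^*}<1. \tag{4.5}$$

4.3. *Proof of* (1.3). Put $x=X_n$ in (4.4) and divide by $p_n(X_n)$. By (4.2) and (4.5),

$$\big|E^\beta(Z\,|\,X_n,Y_{[1,n]})-Z_n\big|\le w_n\to0 .$$

Since $Z_n\to Z_\infty$, this proves (1.3).

4.4. *Proof of* (1.4). By (1.2), everything proved $P^\beta$-a.s. also holds $P^\nu$-a.s. In addition,

$$P^\nu(Z_\infty=0)=E^\beta\big(Z\,I(Z_\infty=0)\big)=E^\beta\big(Z_\infty I(Z_\infty=0)\big)=0 .$$

Thus $Z_n$ has a finite positive limit $P^\nu$-a.s. Since $q_n-Z_np_n=Z_n\|p_n\|\,(\pi_n^\nu-\pi_n^\beta)$, integrating (4.4) gives

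$$Z_n\,\|\pi_n^\nu-\pi_n^\beta\|\le w_n,\qquad n>j. \tag{4.6}$$

Now (1.4) follows from (4.5). $\square$

**5. Discussion.** The proof in [3] contains two separate oscillation estimates. The first, for the time-reversed stationary signal, establishes geometric ergodicity. This is used to solve a Poisson equation and then to prove a law of large numbers for the filter ([3], Section 2). The second concerns the conditional density of $X_0$ given $X_n$ and the observations, which must first be constructed ([3], Section 3). A tail $\sigma$-algebra argument and a representation of the difference of the two filters complete the proof ([3], Section 4).

Here the first estimate and the geometric ergodicity theorem are not needed at all. Only one function, $a$, has to be averaged, and only from below. Lemma 2.1 accomplishes this using nothing but (1.5) and $mK=m$. The backward density and its oscillation estimate are replaced by the linear inequality of Lemma 3.1. The two conclusions then come from evaluating and from integrating (4.4).

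Several ingredients are borrowed.

- The contraction factor in Lemma 3.1 is the one found in [3], Lemma 3.2. Squeezing upper and lower bounds together is the classical argument of Markov and Doeblin; see [13].
- The martingale decomposition in Lemma 2.2 is that of [3], Theorem 2.2.
- The change of measure in Sections 4.1 and 4.4 follows [5], [2] and [3].
- Solving Poisson equations with the potential of the residual kernel $R$ is Nummelin's method [12]. In that language, $g(x)$ is the mean time to regeneration from $x$, and $\int g\,d\psi\le1/\lambda_\diamond$ is one half of Kac's formula [7].

The same two inequalities also give a nonasymptotic bound in the mean. It plays no part in the proof of Theorem 1.1.

PROPOSITION 5.1. *Let $\varepsilon=\lambda_\diamond/\lambda^*$. If $\beta\langle a\rangle>0$, in particular if $\beta\ge\beta_*>0$, then*

$$E^\nu\|\pi_n^\nu-\pi_n^\beta\|\le\frac{2\lambda^*}{\beta\langle a\rangle}\Big(1+\frac\varepsilon2\Big)^{1-n},\qquad n\ge1 .$$

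PROOF. Take $j=0$ in Section 4.2, so that $w_1=\lambda^*/\beta\langle a\rangle$. By (4.2) and (4.6), the left-hand side is at most $E^\beta w_n$. Put

$$c_k=\pi_k\langle a\rangle/\lambda^*,\qquad W_k=1+\varepsilon\pi_k\langle g\rangle\in[1+\varepsilon,\,2+\varepsilon].$$

By (2.1),

$$E^\beta\big(W_{k+1}\,|\,Y_{[1,k]}\big)\le W_k-\varepsilon+c_k\le(1+c_k)(W_k-\varepsilon)\le\frac{(1+c_k)W_k}{1+\varepsilon/2}.$$

The variable $w_{k+1}=(1-c_k)w_k$ is $Y_{[1,k]}$-measurable, and $(1-c_k)(1+c_k)\le1$. Hence

$$E^\beta(w_{k+1}W_{k+1})\le(1+\varepsilon/2)^{-1}E^\beta(w_kW_k).$$

Iterate this inequality and use $W_1\le2W_n$. $\square$
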